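\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\kk{\mathbf{k}}
\def\Z{\mathbf{Z}}
\def\CC{\mathcal{C}}
\def\BB{\mathcal{B}}
\def\WW{\mathcal{W}}
\def\RR{\mathcal{R}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\res{\mathrm{res}}


\begin{document}

\title{Basis theorems for Artin groups in algebras of braids and ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marin attached to a Coxeter group $W$ an algebra $\CC_W$, together with a family of morphisms $\Phi_\la$ from the group algebra of the Artin group to $\CC_W$. He proved that $\CC_W$ has a basis indexed by the pairs formed of an element and a finitely generated reflection subgroup of $W$. We extend this description to a family of subalgebras which includes $\CC_W$ and the images of all the $\Phi_\la$. For finite $W$ we determine these images as modules, over every commutative ring and for all values of the parameters. For arbitrary $W$, when the $1+u_s$ are invertible, we give a basis of $\CC_W$ adapted to the image of $\Phi_0$. A general formula for the dimension of this image was previously known only in type $A$, for a generic parameter.
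\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a Coxeter system $(W,S)$ with Artin group $B$, and a commutative ring $\kk$ containing invertible parameters $u_s$, $s\in S$. Write $\WW$ for the set of finitely generated reflection subgroups of $W$. The algebra $\CC_W$ introduced by Marin in \cite{Ma1} is generated by elements $g_s$ satisfying the braid relations and by idempotents $e_G$, $G\in\WW$. In type $A$ it is the algebra of braids and ties of Aicardi and Juyumaya. The main theorem of \cite{Ma1} states that the $g_we_G$, for $w\in W$ and $G\in\WW$, form a basis.

The Artin group maps to $\CC_W$ through the morphisms $\Phi_\la : s\mapsto g_s(1+\la_se_s)$. For generic $\la$ we have $\Phi_\la(\kk B)=\CC_W$. This fails for special values, and in particular for $\la=0$, the value which comes from the Yokonuma-Hecke algebras. So the basis theorem does not describe the algebra through which $B$ really acts. For $\la=0$ and types $A_1,\dots,A_4$, Marin found the dimensions $3,20,217,3364$, the last two by computing at particular values of $u$.

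For finite $W$ the algebra $\CC_W$ itself is now well understood. Extending a result of Espinoza and Ryom-Hansen \cite{ERH}, Marin \cite{Ma2} decomposed it into matrix algebras over Hecke algebras of normalizers, which were then described by Gobet, Henderson and Marin \cite{GHM}. On the braid image, the best result we know of is due to Morton-Ferguson \cite{MF}. He related it to the Fourier transforms of Kazhdan and Laumon, and computed its dimension in type $A$, for $\la=0$, over $\mathbf{C}(v)$ with $u=v^2$.

In this paper we extend the basis theorem to a family of subalgebras $\BB_W(\fa)$, which contains $\CC_W$ and all the $\Phi_\la(\kk B)$. To each $G\in\WW$ we attach an ideal $\Pi_G$ of the Iwahori-Hecke algebra $H_G$. It is the symmetrized product of one ideal for each Coxeter generator $r$ of $G$. For a braid image, this is the ideal generated by $T_r^2-1$. When $W$ is finite we construct (see theorem \ref{thm:main}) an isomorphism of $\kk$-modules
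$$
\CC_W\simeq\bigoplus_{G\in\WW}H_G^{\oplus [W:G]}\qquad\mbox{which restricts to}\qquad
\BB_W(\fa)\simeq\bigoplus_{G\in\WW}\Pi_G^{\oplus [W:G]} .
$$
This holds for every commutative ring and all parameters for which $\Phi_\la$ is defined. It gives the dimension of every braid image over every field, and shows that $\Phi_0(\kk B)$ is free over $\kk=\Z[u_s^{\pm1}]$ (theorem \ref{thm:dim}).

For $\la=0$ we obtain an explicit basis, for \emph{every} Coxeter group. Call a pair $(w,G)$ admissible if each conjugacy class of reflections of $G$ contains an inversion of $w$. We define a unitriangular modification $(c_{w,G})$ of Marin's basis, and prove in theorem \ref{thm:basis} that
$$
\Phi_0(\kk B)=\bigoplus_{(w,G)\ \mathrm{admissible}}\kk\, h_G\,c_{w,G}
$$
as soon as the $1+u_s$ are invertible. Here $h_G$ is the product of the $u_r-1$ over the Coxeter generators $r$ of $G$. Section \ref{sect:braid} also treats the quotients $\CC_W^p$ and $\CC_W^R$ of \cite{Ma1}, gives the exact condition for $\Phi_\la$ to be onto, and proves that the braid image is semisimple whenever $W$ is finite and $\CC_W$ is semisimple.

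Marin's theorem is an input to our proofs. The restriction maps of section \ref{sect:res} are a variant, valid for infinite groups, of the decomposition in \cite{Ma2,GHM}, and related maps are used in \cite{MF}. The sign rule in lemma \ref{lem:signs} is the one Dyer used to define what are now called Mikado braids (see \cite{DG,Go}). Symmetrized products of ideals are familiar from the study of Brunnian braids and group rings, see \cite{MPW}.

One case remains open. If $W$ is neither finite nor affine, some $m_{st}$ is an even integer $\geq4$, \emph{and} some $1+u_s$ is not invertible, then we prove only one of the two inclusions in theorem \ref{thm:main} (see question \ref{qu}).

\section{Preliminaries}

\subsection{Reflection subgroups}

Our reference for Coxeter groups is \cite{Bou}. Let $m_{st}$ be the order of $st$, let $\RR$ be the set of reflections, and put $N(w)=\{t\in\RR \,;\, \ell(wt)<\ell(w)\}$. If $w=s_l\cdots s_1$ is reduced, then $N(w)$ consists of the $l$ reflections $t_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$. The set $N(vw)$ is the symmetric difference of $N(w)$ and $w^{-1}N(v)w$. For $G\in\WW$ we put
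$$
S_G=\{t\in\RR\,;\,N(t)\cap G=\{t\}\},\qquad D_G=\{d\in W\,;\,N(d)\cap G=\emptyset\}.
$$
By Dyer \cite[theorem 3.3 and corollary 3.4]{Dy}, $(G,S_G)$ is a Coxeter system, with reflections $\RR\cap G$ and inversion sets $N(v)\cap G$. Moreover each $w\in W$ is uniquely a product $dv$ with $d\in D_G$ and $v\in G$, and then $N(w)\cap G=N(v)\cap G$. The set $S_G$ is finite because $G$ is finitely generated.

By a \emph{class} of $G$ we mean the intersection of $S_G$ with a $G$-conjugacy class of reflections. The classes are the connected components of the graph on $S_G$ whose edges are the pairs with $m_{rr'}$ odd. If $C$ is a union of classes, there is therefore a retraction of $G$ onto $G_C=\langle C\rangle$ which kills the other generators. Let $P$ be the kernel of $B\to W$.

\begin{lemma}\label{lem:cox} Let $G\in\WW$.
\begin{enumerate}
\item Let $d\in D_G$, $s\in S$ and $r=d^{-1}sd$. Either $r\notin G$ and $sd\in D_G$, or $r\in S_G$. Every $r\in S_G$ arises in this way.
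\item If some reflections generate $G$ and $C$ is a class of $G$, then at least $|C|$ of them are $G$-conjugate to elements of $C$.
\item Two conjugates in $B$ of Artin generators which have the same image in $W$ are conjugate under $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sets $N(sd)$ and $N(d)$ differ by $r$. This settles the case $r\notin G$. If $r\in G$, then $N(r)\cap G=N(dr)\cap G=\{r\}$. Conversely, let $r=s_l\cdots s_1\in S_G$ be a reduced expression. Choose $i$ with $t_i=r$, and take $d=s_{i-1}\cdots s_1$ and $s=s_i$.

(2) The retraction onto $G_C$ kills the other reflections, and the roots of a generating set of reflections of $G_C$ span its geometric representation.

(3) Let these elements be $\beta^{-1}s\beta$ and $\beta'^{-1}s'\beta'$. The image $w$ of $\beta'\beta^{-1}$ satisfies $ws=s'w$. Its positive lift $\underline w\in B$ satisfies $\underline ws=s'\underline w$. Indeed, if $\ell(ws)>\ell(w)$ both sides are the lift of $ws$, and otherwise we apply this to $ws$ and multiply by $s$ on the right. So $\beta'^{-1}\underline w\beta\in P$ conjugates one element to the other.
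\end{proof}

\subsection{The algebra $\CC_W$ and its braid generators}

Throughout, $u_t$ and $1+\la_t$, for $t\in\RR$, are invertible elements of $\kk$ which depend only on the conjugacy class of $t$. The algebra $\CC_W$ has generators $g_s$ ($s\in S$) and $e_t$ ($t\in\RR$). The $g_s$ satisfy the braid relations, the $e_t$ are commuting idempotents, and
$$
e_te_{t'}=e_te_{tt't},\qquad g_se_t=e_{sts}g_s,\qquad g_s^2=1+(u_s-1)e_s(1+g_s).
$$
A product $e_{t_1}\cdots e_{t_j}$ depends only on $G=\langle t_1,\dots,t_j\rangle$ and is denoted $e_G$. By \cite[theorem 3.4]{Ma1}, the $g_we_G$ for $w\in W$ and $G\in\WW$ form a $\kk$-basis of $\CC_W$.

We put
$$
\sigma_s=g_s(1+\la_se_s),\quad a_s=(1+\la_s)u_s,\quad b_s=-(1+\la_s),\quad q_s=(X-a_s)(X-b_s)\in\kk[X].
$$
The product of the $\sigma_s$ along a reduced expression of $w$ equals the corresponding product of the $g_s$, times the unit $\prod_{t\in N(w)}(1+\la_te_t)$. Hence $\CC_W$ has the same presentation on the $\sigma_s$ and $e_t$, except that the last relation becomes
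$$
(1-e_s)(\sigma_s^2-1)=0,\qquad e_s\,q_s(\sigma_s)=0 .
$$
The morphism $\Phi_\la:\kk B\to\CC_W$ of \cite[proposition 4.1]{Ma1} is $s\mapsto\sigma_s$. The $\sigma_we_G$ again form a basis, and we say that $G$ \emph{occurs} in $x\in\CC_W$ if some $\sigma_we_G$ has a nonzero coefficient in $x$. For $s\in S$, $w\in W$ and $t=w^{-1}sw$ we have
\begin{equation}\label{eq:mult}
e_s\sigma_w=\sigma_we_t,\qquad
\sigma_s\sigma_w=\begin{cases}\sigma_{sw}&\mbox{if }t\notin N(w),\\
\sigma_{sw}+\big((a_s+b_s)\sigma_w-(a_sb_s+1)\sigma_{sw}\big)e_t&\mbox{if }t\in N(w).\end{cases}
\end{equation}

Let $H_W$ be the Iwahori-Hecke algebra with quadratic relations $q_s(T_s)=0$, and let $\fp:\CC_W\to H_W$ be the morphism $\sigma_s\mapsto T_s$, $e_t\mapsto1$. For $G\in\WW$, the algebras $\CC_G$ and $H_G$ are those of $(G,S_G)$, with the parameters inherited from $W$. We write $\sigma_v^G$ for the elements $\sigma_v$ of $\CC_G$.

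\subsection{Restriction to a reflection subgroup}\label{sect:res}

Let $\kk D_G$ be the free module on $D_G$. We define a linear map $\res_G:\CC_W\to\kk D_G\otimes\CC_G$ by
$$
\res_G(\sigma_{dv}e_K)=d\otimes\sigma^G_ve_K\ \mbox{ if }K\subset G,\qquad \res_G(\sigma_{dv}e_K)=0\ \mbox{ otherwise},
$$
for $d\in D_G$ and $v\in G$. It is onto, and its kernel is the left ideal generated by the $e_t$ with $t\notin G$. So its target becomes a left $\CC_W$-module.

\begin{lemma}\label{lem:res}
Let $d\in D_G$, $s\in S$, $r=d^{-1}sd$ and $y\in\CC_G$. If $r\notin G$, then $\sigma_s(d\otimes y)=sd\otimes y$ and $e_s(d\otimes y)=0$. If $r\in S_G$, then $\sigma_s(d\otimes y)=d\otimes\sigma^G_ry$ and $e_s(d\otimes y)=d\otimes e_ry$.
\end{lemma}
\begin{proof}
Take $y=\sigma_v^Ge_K$ and apply \eqref{eq:mult} to $w=dv$, so that $t=v^{-1}rv$. If $r\notin G$, the terms containing $e_t$ are killed and $sw=(sd)v$. If $r\in S_G$, then $sw=d(rv)$, and $t\in N(w)$ if and only if $t\in N(v)$. So we obtain the rule \eqref{eq:mult} of $\CC_G$ for the pair $(r,v)$.
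\end{proof}

In particular the action commutes with right multiplication by $\CC_G$, and $\sigma_d(1\otimes y)=d\otimes y$. We put
$$
\pi_G=(1\otimes\fp)\circ\res_G:\CC_W\to\kk D_G\otimes H_G .
$$
If no proper subgroup of $G$ occurs in $x$, then $\pi_G(x)$ simply lists the coefficients of the $\sigma_we_G$ in $x$.

\section{Construction of the algebras $\BB_W(\fa)$}

\subsection{General construction}

For each $t\in\RR$ let $\fa_t$ be an ideal of $\kk[X]$ which contains $X^2-1$ and $q_t$, and which depends only on the conjugacy class of $t$. A \emph{tie} is an element $e_sf(\sigma_s)$ with $s\in S$ and $f\in\fa_s$. We let $\BB_W=\BB_W(\fa)$ be the subalgebra of $\CC_W$ generated by the $\sigma_s$ and the ties.

Since $X$ is invertible modulo $q_s$, the element $\tau_s=\sigma_s^{-2}-1=-e_s\sigma_s^{-2}(\sigma_s^2-1)$ is a tie. Therefore
\begin{equation}\label{eq:inv}
\sigma_s^{-1}=\sigma_s+\sigma_s\tau_s
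\end{equation}
lies in $\BB_W$. The two extreme choices of $\fa$ are the following.
\begin{itemize}
\item If $\fa_s=\kk[X]$ for all $s$, then $\BB_W=\CC_W$.
\item If $\fa_s=(X^2-1,q_s)$ for all $s$, then every tie is a polynomial in some $\sigma_s$, and $\BB_W=\Phi_\la(\kk B)$.
\end{itemize}
By lemma \ref{lem:res}, for every $G\in\WW$ we have
\begin{equation}\label{eq:resB}
\res_G(\BB_W)\subset\kk D_G\otimes\BB_G .
\end{equation}

For $r\in S_G$, let $I_r$ be the two-sided ideal of $H_G$ generated by the $f(T_r)$, $f\in\fa_r$. It depends only on the class of $r$, because the generators of a class are conjugate in $H_G$. We define
$$
\Pi_G=\sum I_{r_1}I_{r_2}\cdots I_{r_n},
$$
where the sum is over all orderings $(r_1,\dots,r_n)$ of $S_G$, and $\Pi_{\{1\}}=\kk$. Thus $\Pi_G$ contains every product which has, for each class $C$, at least $|C|$ factors in the ideal attached to $C$.

Finally, let $\fl_s$ be the ideal of those $\alpha\in\kk$ such that $\alpha X+\alpha'\in\fa_s$ for some $\alpha'\in\kk$. Multiplying by $X$ and using $X^2-1\in\fa_s$, we see that then $\alpha'\in\fl_s$ too. Hence
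$$
\fa_s\subset\fa_s^+:=\fl_s\kk[X]+q_s\kk[X].
$$
Considering $X^2-1-q_s$, we get $a_s+b_s\in\fl_s$ and $a_sb_s+1\in\fl_s$. We call $\fa_s$ \emph{scalar} if $\fa_s=\fa_s^+$. The ideal $\fa_s^+$ is scalar, with the same $\fl_s$. Putting $\fl_G=\prod_{r\in S_G}\fl_r$, we have $\Pi_G\subset\fl_GH_G$, with equality if all the $\fa_r$ are scalar.

\subsection{Description as a module}

\begin{theorem}\label{thm:main}
Let $\kk$ be a commutative ring, and let $u$, $\la$ and $\fa$ be as above.
\begin{enumerate}
\item For $G\in\WW$, every element of $\kk D_G\otimes\Pi_G$ is of the form $\pi_G(x)$ with $x\in\BB_W\cap\CC_We_G$.
\item Assume that at least one of the following holds:
\begin{itemize}
\item[(A)] $W$ is finite or affine;
\item[(B)] all the $1+u_s$ are invertible;
\item[(C)] no $m_{st}$ is an even integer $\geq4$.
\end{itemize}
If $x\in\BB_W$ and no proper subgroup of $G\in\WW$ occurs in $x$, then $\pi_G(x)\in\kk D_G\otimes\Pi_G$.
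\item If $W$ is finite, there is an isomorphism of $\kk$-modules $\CC_W\to\bigoplus_{G\in\WW}\kk D_G\otimes H_G$ which maps $\BB_W$ onto $\bigoplus_{G\in\WW}\kk D_G\otimes\Pi_G$.
\end{enumerate}
\end{theorem}

For $\fa_s=\kk[X]$ we have $\Pi_G=H_G$, and we get back Marin's description of $\CC_W$. The proof occupies the rest of this section.

\subsection{Moving the ties}\label{sect:moving}

Fix $G\in\WW$. For each $r\in S_G$, write $r=d^{-1}sd$ as in lemma \ref{lem:cox} (1) and put $\gamma_r=\sigma_d^{-1}\sigma_s\sigma_d$. The group $\PP=\Phi_\la(P)$ commutes with all the $e_K$, and $\gamma_r$ commutes with $e_K$ whenever $r\in K$. Moreover $q_r(\gamma_r)e_r=0$.

Let $\hat H_G$ be the span of the $\Phi_\la(\beta)e_G$, where $\beta\in B$ has its image in $G$. This is an algebra with unit $e_G$, generated by $\PP e_G$ and the $\gamma_re_G$. Let $\hat I_r$ be its two-sided ideal generated by the $f(\gamma_r)e_G$, $f\in\fa_r$. Let $\hat\Pi_G=\sum\hat I_{r_1}\cdots\hat I_{r_n}$, the sum being over the orderings of $S_G$, with $\hat\Pi_G=\hat H_G$ if $G$ is trivial.

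\begin{lemma}\label{lem:move} We have $\hat\Pi_G\subset\BB_W$.
\end{lemma}
\begin{proof}
The module $\hat\Pi_G$ is spanned by elements $ze_G$, where $z$ is a product of elements of $\PP$, of letters $\gamma_r$, and of exactly one \emph{marked} factor $f(\gamma_r)$, $f\in\fa_r$, for each $r\in S_G$. All these factors commute with $e_G$.

Let $\Lambda=\kk[X]/(q_r)$ and $p=a_r+b_r$. In $\Lambda\otimes\Lambda$, the element $X\otimes1+1\otimes X-p$ annihilates $X\otimes1-1\otimes X$, hence also its multiple $f\otimes1-1\otimes f$. This means that
$$
f\otimes X=X\otimes f+1\otimes(X-p)f-(X-p)f\otimes1 .
$$
So, in $ze_G$, the marked factor of $r$ can be exchanged with any letter $\gamma_r$ standing to its right, up to products of the same kind with fewer letters. By induction on the number of letters, we may assume that, for every $r$, no letter $\gamma_r$ stands to the right of the marked factor of $r$.

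Let $z'$ be obtained from $z$ by replacing each marked factor $f(\gamma_r)$ with $f(\gamma_r)e_r=\sigma_d^{-1}e_sf(\sigma_s)\sigma_d$. Then $z'\in\BB_W$ and $z'e_G=ze_G$. It remains to prove that $z'e_G=z'$.

Number the elements $r_1,\dots,r_n$ of $S_G$ as their marked factors appear from right to left, and put $K_i=\langle r_1,\dots,r_i\rangle$. For $i<n$, let $z_i$ be the part of $z'$ to the right of the marked factor of $r_{i+1}$, and let $z_n=z'$. Then $z_i$ commutes with $e_{K_j}$ for all $j\geq i$. If $z_i=z_ie_{K_i}$, it follows that $e_{r_{i+1}}z_i=e_{K_{i+1}}z_i=z_ie_{K_{i+1}}$, whence $z_{i+1}=z_{i+1}e_{K_{i+1}}$. Since $e_{K_0}=1$, we get $z'=z'e_G$ by induction.
\end{proof}

By lemma \ref{lem:res} we have $\gamma_r(1\otimes y)=1\otimes\sigma_r^Gy$. So, if $z$ is a product of polynomials in the $\gamma_r$ and $\bar z$ is the same product in the $T_r$, then $\pi_G(\sigma_dze_G)=d\otimes\bar z$ for all $d\in D_G$. Together with lemma \ref{lem:move}, this proves part (1) of theorem \ref{thm:main}.

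\subsection{Projections}

In this subsection $S$ is finite. A \emph{projection} for $(W,\fa)$ is a $\kk$-linear map $\phi:\CC_W\to H_W$ which agrees with $\fp$ on $\CC_We_W$ and satisfies $\phi(\BB_W)\subset\Pi_W$. We construct projections in two special cases, and then combine them.

\begin{lemma}\label{lem:scalar} If all the $\fa_s$ are scalar, there exists a projection.
\end{lemma}
\begin{proof}
Put $\phi(\sigma_we_W)=T_w$, and $\phi(\sigma_we_G)=0$ for $G\neq W$. Consider the sum of the modules $\fl_{t_1}\cdots\fl_{t_j}\,\sigma_we_{t_1}\cdots e_{t_j}$, for $j\geq0$, $t_i\in\RR$ and $w\in W$. It contains $1$, and by \eqref{eq:mult} it is stable under left multiplication by $\sigma_s$ and by $\fl_se_s$. So it contains $\BB_W$. By lemma \ref{lem:cox} (2), $\phi$ maps it into $\fl_WH_W=\Pi_W$.
\end{proof}

\begin{lemma}\label{lem:signs} If $m_{st}\in\{2,\infty\}$ whenever $s$ and $t$ lie in different classes, there exists a projection.
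\end{lemma}
\begin{proof}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$. Put $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$ if $m_{st}$ is finite, and $(\alpha_s,\alpha_t)=0$ otherwise. The formula $s(v)=v-2(\alpha_s,v)\alpha_s$ defines an action of $W$, which need not be faithful. By assumption, the span $V_C$ of the $\alpha_s$, $s\in C$, is stable for each class $C$. A reflection $t=w^{-1}sw$ determines its \emph{root} $\alpha_t=w^{-1}\alpha_s$ up to sign.

\emph{A module.} Take one copy $[\xi]\otimes\CC_W$ of $\CC_W$ for each $\xi\in V^*$. On the direct sum of these copies we put
$$
\sigma_s([\xi]\otimes y)=\begin{cases}[s\xi]\otimes\sigma_sy&\mbox{if }\xi(\alpha_s)\geq0,\\ [s\xi]\otimes\sigma_s^{-1}y&\mbox{if }\xi(\alpha_s)<0,\end{cases}
\qquad
e_t([\xi]\otimes y)=\begin{cases}[\xi]\otimes e_ty&\mbox{if }\xi(\alpha_t)=0,\\0&\mbox{otherwise.}\end{cases}
$$
We check that this is an action of $\CC_W$. If $\xi(\alpha_t)=0$ then $t\xi=\xi$, which gives the relations between the $e_t$. The relation $\sigma_se_t=e_{sts}\sigma_s$ is immediate. If $\xi(\alpha_s)=0$, then $\sigma_s$ and $e_s$ act on $[\xi]\otimes\CC_W$ by left multiplication. Otherwise $\sigma_s^2$ acts there by $1$ and $e_s$ by $0$. The quadratic relations hold in both cases.

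For the braid relations, let $m=m_{st}$ be finite. Let $x_1,x_2,\dots$ be the sequence $\sigma_s,\sigma_t,\dots$ and $y_1,y_2,\dots$ the sequence $\sigma_t,\sigma_s,\dots$. The roots $\beta_1=\alpha_s$, $\beta_2=s\alpha_t$, \dots, $\beta_m=\alpha_t$ are the positive roots of $\langle s,t\rangle$ in angular order. Put $\epsilon_i=1$ if $\xi(\beta_i)\geq0$, and $\epsilon_i=-1$ otherwise. We must prove that
$$
x_m^{\epsilon_m}\cdots x_1^{\epsilon_1}=y_m^{\epsilon_1}\cdots y_1^{\epsilon_m}.
$$
By convexity the sequence $(\epsilon_i)$ changes sign at most once. Exchanging $s$ and $t$ if necessary, we may assume that $\epsilon_i=1$ exactly for $i\leq j$. The identity then reads
$$
x_j\cdots x_1\,y_1\cdots y_{m-j}=x_{j+1}\cdots x_m\,y_m\cdots y_{m-j+1},
$$
and it holds because both sides are alternating words of length $m$.

\emph{The maps $\rho_U$.} Let $U\subset V$ be a subspace spanned by roots. There are only countably many roots, so we can choose $\xi_U\in V^*$ which vanishes on $U$ and on no root outside $U$. Define a linear map $\rho_U:\CC_W\to\CC_W$ by letting $x$ act on $[\xi_U]\otimes1$ and then applying $[\xi]\otimes y\mapsto y$.

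A \emph{word} is a formal product of letters $\sigma_s$ and of ties. A factor attached to $s$ has \emph{root} $w^{-1}\alpha_s$, where $w\in W$ is the product of the letters to its right, ties being ignored. Let $U(z)$ be the span of the roots of the ties of a word $z$. If $U(z)\not\subset U$, then $\rho_U(z)=0$. If $U(z)\subset U$, then $\rho_U(z)$ is obtained from $z$ by inverting some letters whose roots lie outside $U$. Expanding with \eqref{eq:inv}, we see in this case that $\rho_U(z)-z$ is a sum of words $z'$ such that $U(z')\supset U(z)$ and $U(z')\not\subset U$.

\emph{The projection.} Let $\BB^{(j)}$ be the span of the words $z$ with $\dim U(z)\geq j$, and let $\CC^{(j)}$ be the same module for the family $\fa_s=\kk[X]$. On $\CC^{(j)}$ we define
$$
R_j=\mathrm{Id}-\sum_{\dim U=j}\rho_U .
$$
This makes sense, because on a word $z$ with $\dim U(z)\geq j$ only $U=U(z)$ can contribute. By the previous paragraph, $R_j(\BB^{(j)})\subset\BB^{(j+1)}$ and $R_j(\CC^{(j)})\subset\CC^{(j+1)}$. Let $n=|S|$ and $\phi=\fp\circ R_{n-1}\circ\cdots\circ R_0$. For $U\neq V$ some $\alpha_s$ lies outside $U$, so $\rho_U$ kills $\CC_We_W$. Hence $\phi=\fp$ on $\CC_We_W$. Finally, a word with $U(z)=V$ has at least $\dim V_C=|C|$ ties in each class $C$. Therefore $\phi(\BB_W)\subset\fp(\BB^{(n)})\subset\Pi_W$.
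\end{proof}

\begin{lemma}\label{lem:comm}
Let $C$ be a class of $W$ and $s\in C$. Put $n=|C|$, $\fl=\fl_s$, $I=I_s$ and $I^0=H_W$.
\begin{enumerate}
\item For all $s'\in C$ we have $\fl^n(T_s-T_{s'})\subset I^n$.
\item Let $t\in S\setminus C$ and $y\in\kk[T_t]$. Assume that
\begin{equation}\label{eq:star}
|C|=1,\quad\mbox{or $1+u_s$ is invertible,}\quad\mbox{or $t$ commutes with an element of $C$.}
\end{equation}
Then $\fl^n[T_s,y]\subset\sum_{i+j=n}I^iyI^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\alpha[T_s,h]=[\alpha T_s+\alpha',h]$, we have
\begin{equation}\label{eq:ad}
\fl\,[T_s,h]\subset Ih+hI\qquad\mbox{for all }h\in H_W .
\end{equation}

(1) We may assume that $m_{ss'}$ is odd. Let $h=T_s-T_{s'}$. Modulo the ideal generated by $[T_s,h]$, the elements $T_s$ and $T_{s'}$ commute, so they are equal by the braid relation. Thus $h$ lies in this ideal, and \eqref{eq:ad} gives $\fl h\subset IhH_W+H_WhI$. We iterate this $n$ times.

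(2) The case $n=1$ is \eqref{eq:ad}. The quadratic relation implies that $\mathrm{ad}=[T_s,\cdot\,]$ satisfies $\mathrm{ad}^3=(a_s-b_s)^2\,\mathrm{ad}$, and $a_s-b_s=(1+\la_s)(1+u_s)$. If this is invertible, then $[T_s,y]$ is a multiple of $\mathrm{ad}^{2n+1}(y)$, and we apply \eqref{eq:ad} $n$ times. If $t$ commutes with $s'\in C$, then $[T_s,y]=[T_s-T_{s'},y]$ and we apply (1).
\end{proof}

Let $C$ be a class and $W'=\langle S\setminus C\rangle$. The two retractions give a morphism $W\to W_C\times W'$ which sends reflections to reflections. The presentations show that it induces algebra morphisms
$$
\kappa:\CC_W\to\CC_{W_C}\otimes\CC_{W'},\qquad\bar\kappa:H_W\to H_{W_C}\otimes H_{W'} .
$$
Let $\mu:H_{W_C}\otimes H_{W'}\to H_W$ be the multiplication map, so that $\bar\kappa\mu=\mathrm{Id}$. The linear map $\eta=\mu\bar\kappa$ rearranges a monomial by moving the $T_s$, $s\in C$, to the left of the other generators.

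\begin{proposition}\label{prop:proj}
If \eqref{eq:star} holds for every class $C$ and every $t\in S\setminus C$, there exists a projection.
\end{proposition}
\begin{proof}
We argue by induction on $|S|$, and then on the number of classes on which $\fa$ is not scalar. By lemma \ref{lem:scalar} we may assume that there is such a class $C$. Let $\fa'$ be obtained from $\fa$ by replacing $\fa_s$ with $\fa_s^+$ for $s\in C$. By induction there are projections $\phi^+$ for $(W,\fa')$ and $\phi'$ for $(W',\fa)$. As $W_C$ has only one class, lemma \ref{lem:signs} gives a projection $\phi_C$ for $(W_C,\fa)$. We put
$$
\phi=\mu\circ(\phi_C\otimes\phi')\circ\kappa+(\mathrm{Id}-\eta)\circ\phi^+ .
$$
Since $\kappa(e_W)=e_{W_C}\otimes e_{W'}$, this map is equal to $\eta\fp+(\mathrm{Id}-\eta)\fp=\fp$ on $\CC_We_W$. Its first summand sends $\BB_W(\fa)$ into $\Pi_{W_C}\Pi_{W'}\subset\Pi_W$.

For the second summand, we use the notation $\fl,n,I$ of lemma \ref{lem:comm}. As $\BB_W(\fa)\subset\BB_W(\fa')$, the module $\phi^+(\BB_W(\fa))$ lies in a sum of modules $\fl^nz$. Here $z$ is a product of generators of $H_W$ and of one factor $f(T_t)$, $f\in\fa_t$, for each $t\in S\setminus C$. We pass from $z$ to $\eta(z)$ by exchanging adjacent factors. So $z-\eta(z)$ is a sum of terms $z_1[y,T_s]z_2$, where $s\in C$, $y\in\kk[T_t]$ for some $t\notin C$, and $z_1yT_sz_2$ is a rearrangement of $z$. By lemma \ref{lem:comm} (2),
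$$
\fl^nz_1[y,T_s]z_2\subset\sum_{i+j=n}z_1I^iyI^jz_2\subset\Pi_W .
$$
Hence $\phi$ is a projection.
\end{proof}

\subsection{End of the proof of theorem \ref{thm:main}}

Under each of (A), (B) and (C), every $G\in\WW$ admits a projection $\phi_G$. Under (B) this is proposition \ref{prop:proj}.

Assume (A). If \eqref{eq:star} failed in $G$, there would be $r,r',t\in S_G$ with $m_{rr'}\geq3$ and $m_{rt},m_{r't}\geq4$. They would generate a hyperbolic triangle group, which is impossible because $W$ is virtually abelian. So proposition \ref{prop:proj} applies again.

Assume (C). A finite group generated by two distinct reflections lies in a finite parabolic subgroup of $W$, hence in a finite parabolic subgroup of rank $2$. So each finite $m_{rr'}$, for $r,r'\in S_G$, divides some finite $m_{st}$, and is therefore odd or equal to $2$. Thus lemma \ref{lem:signs} applies to $G$.

Now put $\Theta_G=(1\otimes\phi_G)\circ\res_G$. By \eqref{eq:resB} it maps $\BB_W$ into $\kk D_G\otimes\Pi_G$. If no proper subgroup of $G$ occurs in $x$, then $\res_G(x)\in\kk D_G\otimes\CC_Ge_G$, so $\Theta_G(x)=\pi_G(x)$. This proves (2).

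Let $W$ be finite and $\Theta=(\Theta_G)_{G\in\WW}$. The component of index $G$ of $\Theta(\sigma_{dv}e_G)$ is $d\otimes T_v$, and the other nonzero components have indices $K\supsetneq G$. So $\Theta$ is unitriangular, hence bijective. By (1), each element of $\kk D_G\otimes\Pi_G$ lies in $\Theta(\BB_W)$ modulo $\bigoplus_{K\supsetneq G}\kk D_K\otimes\Pi_K$. Part (3) follows by descending induction on $G$. \qed

\begin{question}\label{qu}
Does part (2) of theorem \ref{thm:main} hold when none of (A), (B), (C) is satisfied?
\end{question}

\section{Braid image}\label{sect:braid}

From now on $\fa_s=(X^2-1,q_s)$, so that $\BB_W=\Phi_\la(\kk B)$.

\subsection{A basis for $\la=0$}

Here $\sigma_s=g_s$, $q_s=(X-u_s)(X+1)$, and $\fa_s$ is generated by $q_s$ and $(u_s-1)(X+1)$. For each $w\in W$ fix a reduced expression $w=s_l\cdots s_1$, with inversions $t_1,\dots,t_l$. For $G\in\WW$ we put
$$
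c_{w,G}=y_l\cdots y_1\,e_G,\qquad y_i=\begin{cases}1+g_{s_i}&\mbox{if }t_i\in G,\\ g_{s_i}&\mbox{otherwise,}\end{cases}
\qquad h_G=\prod_{r\in S_G}(u_r-1).
$$
The difference $c_{w,G}-g_we_G$ is a combination of elements $g_{w'}e_K$ with $\ell(w')<\ell(w)$. So the $c_{w,G}$ form a basis of $\CC_W$.

Let $G(w)$ be the normal subgroup of $G$ generated by $N(w)\cap G$. The pair $(w,G)$ is \emph{admissible} if $G(w)=G$. Equivalently, $N(w)$ meets every conjugacy class of reflections of $G$.

\begin{theorem}\label{thm:basis}
Let $(W,S)$ be any Coxeter system, and assume that the $1+u_s$ are invertible. Then
$$
\Phi_0(\kk B)=\bigoplus_{(w,G)\ \mathrm{admissible}}\kk\,h_G\,c_{w,G}.
$$
\end{theorem}
\begin{proof}
Write $s_i\cdots s_1=d_iv_i$ with $d_i\in D_G$ and $v_i\in G$, and $w=dv$. We apply lemma \ref{lem:cox} (1) at each step. If $t_i\notin G$, then $d_i=s_id_{i-1}$ and $v_i=v_{i-1}$. If $t_i\in G$, then $d_i=d_{i-1}$ and $v_i=rv_{i-1}$, where $r=d_{i-1}^{-1}s_id_{i-1}\in S_G$ is $G$-conjugate to $t_i$. This gives an expression $v=r_j\cdots r_1$, which is reduced in $G$ because $j=|N(w)\cap G|$. By lemma \ref{lem:res},
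\begin{equation}\label{eq:lead}
\pi_G(c_{w,G})=d\otimes(1+T_{r_j})\cdots(1+T_{r_1}).
\end{equation}
As $w$ varies, these elements form a basis of $\kk D_G\otimes H_G$.

Moving the factors $y_i$ with $t_i\notin G$ to the left, we also get
\begin{equation}\label{eq:factor}
c_{w,G}=\Phi_0(\beta)(1+\delta_j)\cdots(1+\delta_1)e_G ,
\end{equation}
where $\beta\in B$, and $\delta_i$ is the image of a conjugate of an Artin generator lying above $r_i$. Let $J_r$ be the two-sided ideal of $\hat H_G$ generated by $(1+\gamma_r)e_G$. By lemma \ref{lem:cox} (3) it depends only on the class of $r$, and $(1+\delta_i)e_G\in J_{r_i}$. We have $\hat I_r=(u_r-1)J_r$. We also have $J_r^2=J_r$, because $(1+\gamma_r)^2e_G=(1+u_r)(1+\gamma_r)e_G$.

If $(w,G)$ is admissible, each class $C$ of $G$ contains some $r_i$, and we may replace $J_{r_i}$ with its $|C|$-th power. This shows that $h_GJ_{r_j}\cdots J_{r_1}\subset\hat\Pi_G$. So $h_Gc_{w,G}\in\BB_W$ by lemma \ref{lem:move}.

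Conversely, let $x=\sum x_{w,K}c_{w,K}$ be a nonzero element of $\BB_W$, and let $G$ be minimal among the $K$ having a nonzero coefficient. Since $c_{w,K}\in\CC_We_K$, theorem \ref{thm:main} (2) gives
$$
\pi_G(x)=\sum_wx_{w,G}\,\pi_G(c_{w,G})\in\kk D_G\otimes\Pi_G .
$$
As $\Pi_G\subset h_GH_G$, each $x_{w,G}$ is a multiple of $h_G$. For a union $C$ of classes, let $\eps_C$ be the algebra endomorphism of $H_G$ which maps $T_r$ to $-1$ for $r\in C$ and fixes the other generators. Then $1\otimes\eps_C$ fixes the element \eqref{eq:lead} if no $r_i$ lies in $C$, and kills it otherwise. For every class $C$ it kills $\kk D_G\otimes\Pi_G$. Hence $x_{w,G}=0$ unless $(w,G)$ is admissible. So $\sum_wx_{w,G}c_{w,G}$ lies in the right-hand side of the theorem. We subtract it from $x$, and conclude by induction on the number of subgroups having a nonzero coefficient.
\end{proof}

\subsection{The parabolic and closed quotients}

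Let $W$ be finite. Let $\LL\subset\WW$ be stable under conjugation, and such that each $K\in\WW$ is contained in a smallest $\overline K\in\LL$. Let $\CC_W^{\LL}$ be the quotient of $\CC_W$ by the span of the $g_w(e_K-e_{\overline K})$, which is an ideal by \cite[section 3.4]{Ma1}. The $g_we_G$ with $G\in\LL$ form a basis of $\CC_W^\LL$, and so do the $c_{w,G}$ with $G\in\LL$. The parabolic subgroups give the algebra $\CC_W^p$ of \cite{Ma1}. The closed subsystems of a root system give $\CC_W^R$, whose braid image is the algebra $\CC(v)$ of \cite{MF}.

\begin{proposition}
If the $u_s^2-1$ are invertible, then the $c_{w,G}$ with $G\in\LL$ and $\overline{G(w)}=G$ form a basis of the image of $\Phi_0(\kk B)$ in $\CC_W^{\LL}$.
\end{proposition}
\begin{proof}
Let $A$ be the span of $\PP$. Since $(u_r-1)\gamma_re_G=(\gamma_r^2-u_r)e_G$, we have $\hat H_G=Ae_G$. For each reflection $t\in G$, let $\gamma_t$ be the image of a conjugate of an Artin generator lying above $t$. Then $\gamma_t^2-1=(u_t-1)(1+\gamma_t)e_t$ lies in $A$, and $(\gamma_t^2-1)e_G$ generates $J_r$ whenever $r$ is $G$-conjugate to $t$. As the $J_r$ are idempotent, the product $J_{r_j}\cdots J_{r_1}$ is spanned by elements $ze_G$, where $z$ is a product of elements of $A$ including $\gamma_t^2-1$ for every $G$-conjugate $t$ of every $r_i$. Such an element satisfies $z=ze_{G(w)}$. If $\overline{G(w)}=G$, then $ze_G=z$ in $\CC_W^\LL$, and $c_{w,G}$ lies in the braid image by \eqref{eq:factor}.

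Suppose that the braid image contains a nonzero combination $x=\sum x_{w,K}c_{w,K}$ of the other basis elements. Choose $x_{w_1,G}\neq0$ with $G$ minimal. Then $G'=\overline{G(w_1)}$ is a proper normal subgroup of $G$. Let $C=S_G\setminus G'$. There are two algebra morphisms $\chi,\chi':\CC_G\to H_G$ which map $\sigma^G_r$ to $\eps_C(T_r)$, defined by $\chi(e_t)=1$ for all $t$, and by $\chi'(e_t)=1$ for $t\in G'$ and $\chi'(e_t)=0$ for $t\notin G'$. They agree on $\BB_G$, so $F=(1\otimes(\chi-\chi'))\circ\res_G$ kills $\BB_W$.

For $y\in\CC_W$ we have $F(ye_K)=(1\otimes\eps_C)\pi_G(y)$ if $K\subset G$ and $K\not\subset G'$, and $F(ye_K)=0$ otherwise. These conditions depend only on $\overline K$, so $F$ factors through $\CC_W^{\LL}$. By \eqref{eq:lead},
$$
0=F(x)=\sum_{w\,;\ G(w)\subset G'}x_{w,G}\,\pi_G(c_{w,G}),
$$
which contradicts $x_{w_1,G}\neq0$.
\end{proof}

\subsection{Arbitrary parameters}

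We return to arbitrary $\la$. A sufficient condition for surjectivity is given in \cite[section 4.2]{Ma1}. The exact condition is the following.

\begin{proposition}
For any Coxeter system, $\Phi_\la$ is onto if and only if $\la_s(\la_s+2)\big((1+\la_s)^2u_s^2-1\big)$ is invertible for all $s\in S$.
\end{proposition}
\begin{proof}
This element is the resultant $(a_s^2-1)(b_s^2-1)$ of $X^2-1$ and $q_s$. It is invertible if and only if $\fa_s=\kk[X]$, which proves sufficiency. Conversely, if $e_s\in\BB_W$, then $e_s\in\BB_{\langle s\rangle}$ by \eqref{eq:resB}. So $e_s=(0,1)$ is a polynomial in $X$ inside $\CC_{\langle s\rangle}=\kk[X]/(X^2-1)\times\kk[X]/(q_s)$. This forces $\fa_s=\kk[X]$.
\end{proof}

We now compute $\Pi_G$ for finite $G$. If $G=G_1\times G_2$ as a Coxeter group, then $\Pi_G$ is the image of $\Pi_{G_1}\otimes\Pi_{G_2}$. An irreducible finite Coxeter group has two classes in types $B_n$, $F_4$ and $I_2(2m)$, and one class otherwise.

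\begin{proposition}\label{prop:Pi}
Let $G$ be finite and irreducible, of rank $n$.
\begin{enumerate}
\item If $G$ has one class, and $\bar\fa$ denotes the image of $\fa_r$ in $\kk[X]/(q_r)$, then $\Pi_G\simeq\fl_G^{\oplus(|G|-2)}\oplus\bar\fa^{\,n}$ as a $\kk$-module.
\item If $G$ has two classes $C$ and $C'$, then $\Pi_G\simeq\fl_G^{\oplus(|G|-|G_C||G_{C'}|)}\oplus\Pi_{G_C\times G_{C'}}$ as a $\kk$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), fix $s\in S_G$ and let $\eta$ be the algebra endomorphism of $H_G$ which sends every $T_r$ to $T_s$. In case (2), let $\eta=\mu\bar\kappa$ as before. In both cases $\eta$ is idempotent and its image is spanned by some of the $T_v$. So its kernel $Z$ is free, of rank $|G|-2$ or $|G|-|G_C||G_{C'}|$. Moreover $\eta(\Pi_G)$ is contained in $\Pi_G$, and is isomorphic to the last summand in the statement. Since $\Pi_G\subset\fl_GH_G$, it remains to prove that $\fl_GZ\subset\Pi_G$.

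In case (1), the ideal $Z$ is generated by the $T_r-T_s$, and we apply lemma \ref{lem:comm} (1). In case (2), it is generated by $[T_s,T_t]$, where $(s,t)\in C\times C'$ is the only pair which does not commute. Let $\alpha\in\fl_s^{|C|}$. Modulo $\Pi_{G_C}$, the element $\alpha T_s$ is congruent to a scalar if $|C|=1$, and otherwise to $\alpha T_{s'}$ with $s'\in C\setminus\{s\}$, by lemma \ref{lem:comm} (1). Both commute with $H_{G_{C'}}$. The same holds for $t$, so $\fl_G[T_s,T_t]\subset\Pi_{G_C}\Pi_{G_{C'}}+\Pi_{G_{C'}}\Pi_{G_C}\subset\Pi_G$.
\end{proof}

\subsection{Dimensions and combinatorics}

Let $\kk$ be a domain. We define an integer $\nu(G)$ for finite $G$, multiplicatively on the irreducible components. For irreducible $G$, we put $\nu(G)=0$ if $q_r=X^2-1$ for some $r\in S_G$. Otherwise, if $G$ has one class,
$$
\nu(G)=\begin{cases}|G|&\mbox{if }a_r,b_r\notin\{1,-1\},\\
|G|-2&\mbox{if $a_r=b_r\in\{1,-1\}$ and $G$ has rank at least $2$},\\
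|G|-1&\mbox{in the remaining cases,}\end{cases}
$$
and if $G$ has two classes, $\nu(G)=|G|-|G_C||G_{C'}|+\nu(G_C)\nu(G_{C'})$.

\begin{theorem}\label{thm:dim}
Let $W$ be finite. Then $\Phi_\la(\kk B)$ is a free module of rank $\sum_{G\in\WW}[W:G]\,\nu(G)$ in each of the following cases:
\begin{enumerate}
\item $\kk$ is a field, and $u_s\neq0$ and $\la_s\neq-1$ are arbitrary;
\item $\kk$ is a domain, $\la=0$ and $u_s\neq\pm1$ for all $s$, for instance $\kk=\Z[u_s^{\pm1}]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By theorem \ref{thm:main} (3), we must show that $\Pi_G$ is free of rank $\nu(G)$. Over a domain, a tensor product of injective maps between free modules is injective. By proposition \ref{prop:Pi}, it is therefore enough to compute $\fl_r$ and $\bar\fa^{\,n}$.

In case (1), $\fl_r=0$ if $q_r=X^2-1$, and $\fl_r=\kk$ otherwise. In the latter situation $\bar\fa$ is generated by the greatest common divisor of $q_r$ and $X^2-1$, which has degree at most $1$. So $\bar\fa^{\,n}$ has dimension $2$, $0$ or $1$, according to the three cases displayed above. In case (2), $\fl_r=(u_r-1)\kk$, and $\bar\fa^{\,n}$ is free on $(u_r-1)^n(u_r+1)^{n-1}(X+1)$.
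\end{proof}

For $\la=0$ and $u\neq\pm1$, the rank $\mathrm{rk}_n$ of the braid image for $\mathfrak S_n$ is thus $n!$ times a sum over set partitions, in which a block of size $j\geq2$ has weight $1-1/j!$. The exponential formula gives
$$
\sum_{n\geq0}\mathrm{rk}_n\frac{x^n}{(n!)^2}=\exp\Big(x+e^x-\sum_{j\geq0}\frac{x^j}{(j!)^2}\Big).
$$
The values for $n\geq2$ are $3,20,217,3364,71098,\dots$, in agreement with the computations of \cite{Ma1}. Table \ref{table} lists some other values. For instance, $H_3$ has $1,15,15,10,6,5,1$ reflection subgroups of types $\emptyset,A_1,A_1^2,A_2,I_2(5),A_1^3,H_3$, and they contribute $120+900+450+1000+648+75+119=3312$.

\begin{table}[h]
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
W&A_2&A_3&A_4&B_2&G_2&B_3&H_3&D_4\\
\hline\hline
\dim\CC_W&30&360&6240&64&156&1824&6360&14400\\
\hline
\mbox{all }u_s\neq\pm1&20&217&3364&33&86&814&3312&7491\\
\hline
\mbox{all }u_s=-1\neq1&19&200&3038&33&82&779&3039&6882\\
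\hline
\end{array}
$$
\caption{The dimensions of $\CC_W$ and of $\Phi_0(\kk B)$ over a field.}\label{table}
\end{table}

\subsection{Semisimplicity}

For finite $W$, the algebra $\CC_W$ is generically semisimple in characteristic $0$ by \cite[theorem 3.10]{Ma1}. Semisimplicity passes to all the braid images.

\begin{corollary}
If $W$ is finite, $\kk$ is a field and $\CC_W$ is semisimple, then $\Phi_\la(\kk B)$ is semisimple for every $\la$.
\end{corollary}
\begin{proof}
Let $F_j$ be the two-sided ideal of $\CC_W$ spanned by the $\sigma_we_G$ with $|G|\geq j$. The maps $\pi_G$ identify the left module $F_j/F_{j+1}$ with $\bigoplus_{|G|=j}\kk D_G\otimes H_G$. By theorem \ref{thm:main}, the image $Q_j$ of $\BB_W\cap F_j$ is $\bigoplus_{|G|=j}\kk D_G\otimes\Pi_G$. This is a left $\CC_W$-submodule by lemma \ref{lem:res}.

The anti-automorphism of $\CC_W$ which fixes the $\sigma_s$ and the $e_t$ preserves $\BB_W$ and the $F_j$. So $Q_j$ is a two-sided ideal of the semisimple algebra $\CC_W/F_{j+1}$, and is itself a semisimple algebra. A nilpotent ideal of $\BB_W$ contained in $F_j$ therefore maps to $0$ in $Q_j$, and so is contained in $F_{j+1}$. By induction on $j$, every nilpotent ideal of $\BB_W$ is zero.
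\end{proof}

\end{document}
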